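\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PV}{\mathbb{P}}
\newcommand{\EV}{\mathbb{E}}
\newcommand{\WV}{\mathbb{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

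\begin{document}

\title[A Short Construction of Brownian Motions on Star Graphs]{A Short Construction of Brownian Motions on Star Graphs with Non-Local Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Werner's theorem that the It\^o--McKean path construction, extended to a star graph, realizes the non-local Feller--Wentzell boundary conditions. The process is written as an explicit function of a Walsh process and a Poisson point process, by one formula which covers finite and infinite jump measures and includes stickiness. Its Markov property follows from a deterministic shift identity, and its resolvent from one integral over the levels of the local time. A proof that there are no other Brownian motions on a star graph is included.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cG$ be a star graph: finitely many half lines $e \in \cE$, joined at a vertex $0$. Our aim is a short and complete proof of the pathwise construction of the Feller process on $\cG$ which has the generator $Au = \frac12 u''$ with the boundary condition $\Lambda_p u = 0$, where
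\begin{equation}\label{eq:Lambda}
 \Lambda_p u := p_1 u(0) - \sum_{e \in \cE} p_2^e \, u_e'(0) + \frac{p_3}{2} u''(0) - \int_{\cG \setminus \{0\}} \big( u(g) - u(0) \big) \, p_4(dg).
\end{equation}
The non-negative constants $p_1$, $p_2^e$, $p_3$ stand for killing, reflection and stickiness. The measure $p_4$ describes jumps out of the vertex and may be infinite.

On the half line, these conditions go back to Feller~\cite{Feller52} and Wentzell~\cite{Wentzell56}. It\^o and McKean~\cite{IM63} built the paths from a reflecting Brownian motion and a subordinator. Treatments by excursion theory were given by Rogers~\cite{Rogers83} and Blumenthal~\cite{Blumenthal92}. Pilipenko~\cite{Pilipenko12} interpreted the It\^o--McKean formula as the solution of a deterministic reflection problem, and Pilipenko and Sarantsev~\cite{PS23} studied its sticky version.

On star graphs, Kostrykin, Potthoff and Schrader~\cite{KPS12} treated the case $p_4 = 0$, starting from the process of Walsh~\cite{Walsh78, BPY89}. The general theorem is due to Werner~\cite{Werner18}. He handles finite jump measures by concatenating right processes, and infinite ones by an extension of the It\^o--McKean formula, followed by a time change and killing. Bobrowski and Pilipenko~\cite{BP25} recently gave another description, which uses reflection problems on the single edges and proceeds from vanishing to finite and then, by approximation, to infinite jump measures. Even on the half line, it is customary to use a separate construction when there is no reflection and $p_4$ is finite, see Li and Wang~\cite{LW26}.

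\subsection{Results}
Theorems~\ref{theo:resolvent} and~\ref{theo:main} identify the resolvent and the generator of an explicit process $X^\bullet$, for all admissible weights. Whenever the process of \cite[Section~4]{Werner18} is defined, $X^\bullet$ coincides with it path by path (Remark~\ref{rem:same}). The converse statement \cite[Theorem~2.5]{Werner18}, that every Brownian motion on $\cG$ obeys a condition $\Lambda_p u = 0$, is proved in Theorem~\ref{theo:classification}. These theorems are known, and our contribution is the proof of the first two.

\subsection{Construction Approach}
The existence of the semigroup is an easy analytic matter. The difficulty is to show that the explicit paths are Markovian and have this semigroup. They are built from a Walsh process $W$ with local time $L$ and a subordinator $P$. During an excursion which began with a jump, the distance from the vertex is the sum of $\abs{W}$ and the overshoot of $P$ over $L$, and one must show that the future depends on the two summands only through their sum. We use three observations.

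First, the local time of the final, sticky process can be written down at once:
\[
 \ell_t = \min \{ s \geq 0 : P(s) \geq L(t - p_3 s) \}.
\]
This formula does not require $P$ to be strictly increasing, so one construction serves for all weights, and no subsequent time change is needed.

Second, when the process is restarted at time $t$, we add the overshoot to the \emph{Walsh path}, instead of leaving it in the subordinator as in~\cite{Werner18}. By L\'evy's theorem, the result is again a Walsh process, and it starts at the current position. The restarted ingredients thus have the same form as the original ones, which gives the Markov property.

Third, at an independent exponential time, $W$ and $L$ are independent with explicit laws. Applied on the whole time axis, this fact reduces the resolvent to one integral, in which each jump of $P$ contributes the Green function of the half line.

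Several ingredients are borrowed. The path formula is that of~\cite{IM63, Werner18}. Conditioning successively on two enlarged filtrations, as in Lemma~\ref{lem:markov}, is done in \cite[Section~4.7]{Werner18} and is familiar from multiparameter time changes~\cite{Kurtz80}. Identities related to Lemma~\ref{lem:raise} appear, at the level of resolvents, in \cite[Appendix~A.3]{Werner18}. The law of $(W,L)$ and the compensation formula also enter the longer resolvent computation of \cite[Section~4.13]{Werner18}, which follows \cite[Section~15]{IM63}. The arguments of Section~\ref{sec:def} are classical, cf.~\cite{Wentzell56} and \cite[Section~8]{IM63}. We assume no result of these works. Apart from basic semigroup theory, we only use the standard facts listed in Appendix~\ref{app}.

\section{Definitions and Fundamental Properties}\label{sec:def}

\subsection{Markov Processes}
All Markov processes are right continuous and normal, that is, $X_0 = g$ holds $\PV_g$-a.s. They may be sent to an absorbing cemetery $\Delta$, at which all functions vanish. We write $T_t f(g) = \EV_g f(X_t)$ and $U_\alpha = \int_0^\infty \ee^{-\alpha t} \, T_t \, dt$.

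A process is \emph{Feller} if $(T_t)$ is a strongly continuous semigroup on the space $\cC_0$ of continuous functions vanishing at infinity. Its generator $A$ then has the dense domain $\sD(A) = U_\alpha \cC_0$, and $A U_\alpha f = \alpha U_\alpha f - f$. The same operator results if $A$ is defined by pointwise limits lying in $\cC_0$ \cite[Theorem~1.33]{BSW13}. A Feller process, realized on path space with the usual shifts and the augmented filtration, is strongly Markovian, and entrance times of Borel sets are stopping times. For this and for the Hille--Yosida theorem, see \cite[Chapters~II, III]{RW00}.

\subsection{Star Graphs}
The star graph $\cG$ is the set $\cE \times [0,\infty)$, with all points $(e,0)$ identified to the vertex $0$. We set $\abs{(e,x)} := x$. Let $\cC_0^2(\cG)$ consist of those $u \in \cC_0(\cG)$ which are twice continuously differentiable off the vertex, with $u''$ extending to a function in $\cC_0(\cG)$. For such $u$, the one-sided derivatives $u_e'(0)$ exist.

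\begin{definition}
A set of \emph{weights} $p = (p_1, (p_2^e)_{e \in \cE}, p_3, p_4)$ consists of non-negative numbers $p_1$, $p_2^e$, $p_3$ and a measure $p_4$ on $\cG \setminus \{0\}$ such that, with $p_2 := \sum_e p_2^e$,
\[
 \norm{p} := p_1 + p_2 + p_3 + \int \big( 1 - \ee^{-\abs{g}} \big) \, p_4(dg) \in (0, \infty).
\]
It is \emph{normalized} if $\norm{p} = 1$, and \emph{admissible} if $p_2 + p_3 > 0$ or $p_4$ is infinite. We set $\sD_p := \{ u \in \cC_0^2(\cG) : \Lambda_p u = 0 \}$.
\end{definition}

For $\alpha > 0$, we always write $\lambda := \sqrt{2\alpha}$. For a standard Brownian motion on an edge, the Laplace transform of the hitting time of $0$ and the resolvent of the process killed at that time are
\[
 \psi_\alpha(e,x) := \ee^{-\lambda x}, \qquad
 V_\alpha f(e,x) := \frac{1}{\lambda} \int_0^\infty \big( \ee^{-\lambda \abs{x-y}} - \ee^{-\lambda (x+y)} \big) f(e,y) \, dy .
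\]
Note that $\alpha V_\alpha 1 = 1 - \psi_\alpha$ is $p_4$-integrable. For $f \in \cC_0(\cG)$, differentiation shows that $V_\alpha f \in \cC_0^2(\cG)$, that $\frac12 (V_\alpha f)'' = \alpha V_\alpha f - f$, and that
\begin{equation}\label{eq:Lambda values}
 \Lambda_p V_\alpha f = - M_\alpha f, \qquad \Lambda_p \psi_\alpha = D_\alpha > 0,
\end{equation}
where
\begin{align*}
 M_\alpha f & := 2 \sum_{e \in \cE} p_2^e \int_0^\infty \ee^{-\lambda x} f(e,x) \, dx + p_3 f(0) + \int V_\alpha f \, dp_4, \\
 D_\alpha & := p_1 + \lambda p_2 + \alpha p_3 + \int (1 - \psi_\alpha) \, dp_4 .
\end{align*}

\subsection{Brownian Motions on Star Graphs}

\begin{definition}
A strong Markov process $X$ on $\cG$ is a \emph{Brownian motion on $\cG$} if the following holds for each starting point $(e,x)$ with $x > 0$. The exit time from $\{e\} \times (0,\infty)$ is a stopping time, and $X$ stopped at this time has the law of $(e,B)$, where $B$ is a standard Brownian motion started at $x$ and stopped at $0$.
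\end{definition}

The strong Markov property at the exit time shows that every Brownian motion on $\cG$ satisfies the first passage formula
\begin{equation}\label{eq:passage}
 U_\alpha f = V_\alpha f + U_\alpha f(0) \, \psi_\alpha, \qquad \alpha > 0, \ f \in \cC_0(\cG).
\end{equation}

\begin{lemma}\label{lem:feller}
Let $X$ be a Markov process on $\cG$ which satisfies~\eqref{eq:passage}. Then $X$ is a Feller process, $\sD(A) \subseteq \cC_0^2(\cG)$, and $Au = \frac12 u''$. If $\sD(A) \subseteq \sD_p$ for some weights~$p$, then $\sD(A) = \sD_p$.
\end{lemma}

\begin{proof}
By~\eqref{eq:passage}, $U_\alpha$ maps $\cC_0(\cG)$ into $\cC_0^2(\cG)$, and $\frac12 (U_\alpha f)'' = \alpha U_\alpha f - f$. By right continuity, $\alpha U_\alpha f \to f$ boundedly and pointwise as $\alpha \to \infty$, hence weakly in $\cC_0(\cG)$. So the common range of the $U_\alpha$ is dense. By the Hille--Yosida theorem, $(U_\alpha)$ is the resolvent of a strongly continuous semigroup on $\cC_0(\cG)$, which equals $(T_t)$ by the uniqueness of Laplace transforms. This proves the first assertion.

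Now let $\sD(A) \subseteq \sD_p$ and $u \in \sD_p$. Then $w := u - U_\alpha (\alpha u - \frac12 u'')$ lies in $\sD_p$ and solves $w'' = 2 \alpha w$. Being bounded and continuous, it equals $w(0) \psi_\alpha$. Thus $0 = \Lambda_p w = w(0) D_\alpha$, so $w = 0$ and $u \in \sD(A)$.
\end{proof}

The following classification is not needed for the construction. It shows that the construction is exhaustive.

\begin{theorem}\label{theo:classification}
Every Brownian motion on $\cG$ is a Feller process with $Au = \frac12 u''$ and $\sD(A) = \sD_p$, for exactly one set $p$ of normalized weights. These weights are admissible and determine the law of the process.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:feller} applies. Let $\cK$ be the compact space obtained from the \emph{disjoint} union $\cE \times [0,\infty)$ by adding a point $\infty$ at infinity and an isolated point $*$. Normalized weights $p$ correspond bijectively to probability measures $\nu_p$ on $\cK$: put the masses $p_1$, $p_2^e$, $p_3$ at $\infty$, $(e,0)$, $*$, and the measure $(1 - \ee^{-\abs{g}}) \, p_4(dg)$ on the rest. For $u \in \cC_0^2(\cG)$, the function $\tilde u(g) := (u(0) - u(g)) / (1 - \ee^{-\abs{g}})$ extends continuously to $\cK$ by
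\[
 \tilde u(\infty) := u(0), \qquad \tilde u(e,0) := -u_e'(0), \qquad \tilde u(*) := \tfrac12 u''(0),
\]
and $\Lambda_p u = \int \tilde u \, d\nu_p$.

For $t > 0$, consider the weights $p(t) := \big( \PV_0(X_t = \Delta), \, 0, \, t, \, \PV_0(X_t \in \cdot\,)|_{\cG \setminus \{0\}} \big)$. They satisfy $\norm{p(t)} \geq t$, and for $u \in \sD(A)$,
\[
 \Lambda_{p(t)} u = t \, Au(0) - \big( T_t u(0) - u(0) \big) = o(t), \qquad t \downarrow 0.
\]
Let $\nu_p$ be a weak limit point, as $t \downarrow 0$, of the probability measures belonging to $p(t) / \norm{p(t)}$. Then $\Lambda_p$ vanishes on $\sD(A)$, so $\sD(A) = \sD_p$. If $p$ were not admissible, $\Lambda_p$ would extend to a non-zero bounded functional on $\cC_0(\cG)$, which is impossible as $\sD(A)$ is dense.

If $\sD_{p'} = \sD_p$, then $\Lambda_{p'} = c \Lambda_p$, with $c > 0$ by~\eqref{eq:Lambda values}. Test functions supported away from the vertex give $p_4' = c p_4$. As $u(0)$, $u_e'(0)$, $u''(0)$ can be prescribed freely, $p' = cp$ follows, and normalization forces $c = 1$. Finally, a Feller process is determined in law by its generator.
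\end{proof}

\section{Construction for Arbitrary Jump Measures}

Fix admissible weights $p$, not necessarily normalized. Choose a probability vector $(q_e, e \in \cE)$ with $p_2 \, q_e = p_2^e$. It is arbitrary if $p_2 = 0$.

\subsection{Definitions}
Let $\Omega$ be the set of all triples $\omega = (W, L, N)$ of the following kind:
\begin{enumerate}[label=(\alph*)]
 \item $W \colon [0,\infty) \to \cG$ and $L \colon \R \to [0,\infty)$ are continuous. $L$ is non-decreasing and unbounded, vanishes on $(-\infty, 0]$, and is constant on every interval on which $W \neq 0$.
 \item $N$ is a countable set of points $(s,g) \in (0,\infty) \times (\cG \setminus \{0\})$ with distinct times~$s$. The function
 \[
  P(s) := p_2 s + \sum_{(s',g) \in N, \ s' \leq s} \abs{g}, \qquad s \geq 0,
 \]
 is finite, and $s \mapsto p_3 s + P(s)$ is strictly increasing and unbounded.
\end{enumerate}
We set $P(0-) := 0$. Let $e(s)$ be the edge of the point of $N$ at time $s$, or some fixed edge if there is no such point.

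Under $\PV_g$, let $(W,L)$ have the law $\WV_g$ of a Walsh process with edge probabilities $(q_e)$, started at $g$, together with its local time. Let $N$ be an independent Poisson point process with intensity $ds \, p_4(dg)$. Then $P$ is a subordinator, and (b) holds almost surely: if $p_2 + p_3 = 0$, then $p_4$ is infinite and the jump times are dense.

For $e \in \cE$, $y \in \R$ and $w \in \cG$, write
\[
 (e,y) \oplus w :=
 \begin{cases}
  (e, y + \abs{w}), & y > 0, \\
  w, & y \leq 0.
 \end{cases}
\]
For $t \geq 0$, we define
\begin{equation}\label{eq:X}
\begin{gathered}
 \ell_t := \min \{ s \geq 0 : P(s) \geq L(t - p_3 s) \}, \qquad \theta_t := t - p_3 \ell_t, \\
 X_t := \big( e(\ell_t), \, P(\ell_t) - L(\theta_t) \big) \oplus W(\theta_t).
\end{gathered}
\end{equation}
Thus $\ell$ is the clock of $N$, and $\theta$ is the clock of $W$. Finally, let $S$ be an independent exponential variable with mean $1$, and set
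\[
 \zeta := \inf \{ t \geq 0 : p_1 \ell_t > S \}, \qquad
 X^\bullet_t :=
 \begin{cases}
  X_t, & t < \zeta, \\
  \Delta, & t \geq \zeta.
 \end{cases}
\]

\subsection{Remarks on the Definition}
Let $H$ be the first zero of $W$. For $a, s \geq 0$, put
\[
 L^{-1}(a) := \max \{ r : L(r) \leq a \}, \qquad P^{-1}(a) := \inf \{ s \geq 0 : P(s) > a \},
\]
and $\gamma(s) := p_3 s + L^{-1}(P(s))$.

\begin{lemma}\label{lem:clocks}
For every $\omega \in \Omega$, the function $\ell$ is well defined, non-decreasing and continuous, and $\theta \geq 0$. For all $s, t \geq 0$,
\begin{gather}
 \ell_t \leq s \iff L(t - p_3 s) \leq P(s) \iff t \leq \gamma(s), \label{eq:inversion} \\
 P(\ell_t -) \leq L(\theta_t) \leq P(\ell_t). \label{eq:sandwich}
\end{gather}
Moreover, $\ell_{\gamma(s)} = s$ and $X_{\gamma(s)} = 0$. For $t \leq H$, we have $\ell_t = 0$ and $X_t = W(t)$.
\end{lemma}

\begin{proof}
The function $s \mapsto P(s) - L(t - p_3 s)$ is right continuous and non-decreasing. It is non-negative at $s = t/p_3$ if $p_3 > 0$, and for large $s$ if $p_3 = 0$. So the minimum $\ell_t$ exists, $\theta_t \geq 0$, and \eqref{eq:inversion} holds. Taking $s = \ell_t$ and $s \uparrow \ell_t$ gives~\eqref{eq:sandwich}.

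As $L$ is continuous, $L(L^{-1}(a)) = a$, so $L^{-1}$ is strictly increasing. By (b), so is~$\gamma$. Hence \eqref{eq:inversion} yields $\ell_{\gamma(s)} = s$. Thus $\ell$ is non-decreasing and onto $[0,\infty)$, and therefore continuous. Furthermore, $\theta_{\gamma(s)} = L^{-1}(P(s))$. At this time, $L$ equals $P(s)$ and increases immediately afterwards, so $W$ vanishes by (a). This gives $X_{\gamma(s)} = 0$. The last assertion holds because $L(H) = 0$.
\end{proof}

\begin{remark}\label{rem:same}
Suppose that $p_2 > 0$ or that $p_4$ is infinite, as in \cite[Section~4]{Werner18}. Then $P$ is a.s.\ strictly increasing, and \eqref{eq:sandwich} says that $\ell_t = P^{-1}(L(\theta_t))$. Hence $\theta$ is the inverse of $\tau(r) := r + p_3 P^{-1}(L(r))$, and
\[
 \abs{X_t} = \big( P P^{-1} L - L + \abs{W} \big) \big( \tau^{-1}(t) \big),
\]
which is the formula of It\^o and McKean. To select the edge, \cite{Werner18} uses functions $P_e$, with $P_e(s) = P(s)$ if $N$ has a point on $e$ at time $s$, and $P_e(s) = P(s-)$ otherwise. The process is put on $e$ if $P_e(\ell_t) > L(\theta_t)$, and on the edge of $W(\theta_t)$ if there is no such $e$. By~\eqref{eq:sandwich}, this is the rule in~\eqref{eq:X}. The killing times agree as well. So $X^\bullet$ is exactly the process of \cite[Sections~4.3 and~4.12]{Werner18}.
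\end{remark}

\subsection{Shift Operators}
We first show how to add an overshoot to a Walsh path. For $e \in \cE$ and $y \geq 0$, the pair $(W,L)$ \emph{raised by $(e,y)$} is
\[
 \widetilde W(r) := \big( e, y - L(r) \big) \oplus W(r), \qquad \widetilde L(r) := \big( L(r) - y \big)^+ .
\]

\begin{lemma}\label{lem:raise}
If $(W,L)$ satisfies \textup{(a)}, then so does $(\widetilde W, \widetilde L)$. If $(W,L)$ has the law $\WV_w$, then $(\widetilde W, \widetilde L)$ has the law $\WV_{(e,y) \oplus w}$.
\end{lemma}

\begin{proof}
For $y = 0$, nothing changes. Let $y > 0$ and $\kappa := \min \{ r : L(r) = y \}$. By~(a), $W(\kappa) = 0$, so $\kappa$ is the first zero of $B := y + \abs{W} - L$. We have
\[
 (\widetilde W, \widetilde L) = \big( (e,B), 0 \big) \ \text{ on } [0,\kappa], \qquad
 (\widetilde W, \widetilde L) = \big( W, L - L(\kappa) \big) \ \text{ on } [\kappa, \infty),
\]
which proves the first claim. Under $\WV_w$, $B$ is a standard Brownian motion started at $y + \abs{w}$, by (W1). By (W2), the part after $\kappa$ is independent of the part before $\kappa$ and has the law $\WV_0$. This is the decomposition of $\WV_{(e, y + \abs{w})}$ at the first zero.
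\end{proof}

For $t \geq 0$ and $\omega \in \Omega$, abbreviate $\ell = \ell_t$, $\theta = \theta_t$, and define $\Theta_t \omega = (W', L', N')$ by
\begin{align*}
 W'(r) & := \big( e(\ell), P(\ell) - L(\theta + r) \big) \oplus W(\theta + r), && r \geq 0, \\
 L'(r) & := \big( L(\theta + r) - P(\ell) \big)^+, && r \in \R, \\
 N' & := \{ (s - \ell, g) : (s,g) \in N, \ s > \ell \}.
\end{align*}
By~\eqref{eq:sandwich}, $L'$ vanishes on $(-\infty, 0]$. On $[0,\infty)$, the pair $(W',L')$ is
\begin{equation}\label{eq:shift is raise}
 \big( W(\theta + \cdot\,), \, L(\theta + \cdot\,) - L(\theta) \big) \quad \text{raised by} \quad \big( e(\ell), P(\ell) - L(\theta) \big).
\end{equation}
In particular, $\Theta_t \omega \in \Omega$ and $W'(0) = X_t$.

\begin{lemma}\label{lem:shift}
Everywhere on $\Omega$, for all $t, v \geq 0$,
\[
 \ell_{t+v} = \ell_t + \ell_v \circ \Theta_t, \qquad X_{t+v} = X_v \circ \Theta_t .
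\]
The clock $t \mapsto \theta_t$ is non-decreasing. The path $X$ is right continuous, and it is continuous from any time up to and including the next visit to the vertex.
\end{lemma}

\begin{proof}
Primes refer to $\Theta_t \omega$. For $s \geq 0$, we have $P'(s) = P(\ell + s) - P(\ell) \geq 0$ and $\theta + v - p_3 s = t + v - p_3 (\ell + s)$. So \eqref{eq:inversion} gives
\[
 \ell'_v \leq s \iff L(\theta + v - p_3 s) \leq P(\ell + s) \iff \ell_{t+v} \leq \ell + s .
\]
As $\ell_{t+v} \geq \ell$, we get $\ell_{t+v} = \ell + \ell'_v$, and then $\theta_{t+v} = \theta + \theta'_v \geq \theta$.

Now put $s := \ell'_v$ and $r := \theta'_v$, so that
\[
 X_{t+v} = \big( e(\ell + s), P(\ell + s) - L(\theta + r) \big) \oplus W(\theta + r).
\]
If $s = 0$, this is $W'(r) = X'_v$. If $s > 0$, then $L(\theta + r) \geq P((\ell + s)-) \geq P(\ell)$ by~\eqref{eq:sandwich}. Hence $W'(r) = W(\theta + r)$ and $P'(s) - L'(r) = P(\ell + s) - L(\theta + r)$. As $e'(s) = e(\ell + s)$, we again obtain $X_{t+v} = X'_v$.

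By Lemma~\ref{lem:clocks}, $X_{t+v} = W'(v)$ for $v \leq H'$. This proves the last assertion, and right continuity at $t$ if $X_t \neq 0$. If $X_t = 0$, it suffices to note that the function $t \mapsto \abs{X_t} = P(\ell_t) - L(\theta_t) + \abs{W(\theta_t)}$ is right continuous.
\end{proof}

\subsection{Markov Property}
Let $\sF_t := \sigma(X_v, \ell_v, \ v \leq t)$.

\begin{lemma}\label{lem:markov}
Under $\PV_g$, the conditional law of $\Theta_t$ given $\sF_t$ is $\PV_{X_t}$.
\end{lemma}

\begin{proof}
Let $(\sA_r)$ be the right continuous filtration generated by all of $N$ and by $(W,L)$ up to time $r$. Let $(\sB_s)$ be the right continuous filtration generated by all of $(W,L)$ and by $N$ up to time $s$. By~\eqref{eq:inversion}, $\ell_t$ is a $(\sB_s)$-stopping time. Also, $\theta_t$ is an $(\sA_r)$-stopping time, and $\ell_t$ is $\sA_{\theta_t}$-measurable. For $p_3 = 0$, this is clear from $\theta_t = t$ and~\eqref{eq:inversion}. For $p_3 > 0$, it follows from $\ell_t = (t - \theta_t)/p_3$ and
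\[
 \{ \theta_t < r \} = \big\{ L(r) > P \big( (t-r)/p_3 \big) \big\} \in \sA_r, \qquad 0 \leq r \leq t .
\]
Consequently, $\ell_t$, $e(\ell_t)$, $P(\ell_t)$, $W(\theta_t)$ and $L(\theta_t)$ are measurable with respect to both $\sA_{\theta_t}$ and $\sB_{\ell_t}$. Both clocks are non-decreasing, so $\sF_t \subseteq \sA_{\theta_t} \cap \sB_{\ell_t}$.

By (W2), \eqref{eq:shift is raise} and Lemma~\ref{lem:raise}, the conditional law of $(W',L')$ given $\sA_{\theta_t}$ is $\WV_{X_t}$. The point process $N'$ is $\sA_{\theta_t}$-measurable, and by (N2), it is a copy of $N$ independent of $\sB_{\ell_t}$. Let $\xi$, $F$, $G$ be bounded and measurable, $\xi$ with respect to $\sF_t$. Conditioning first on $\sA_{\theta_t}$ and then on $\sB_{\ell_t}$ gives
\[
 \EV_g \big( \xi \, F(W',L') \, G(N') \big)
 = \EV_g \big( \xi \, \WV_{X_t}(F) \, G(N') \big)
 = \EV_g \big( \xi \, \WV_{X_t}(F) \big) \, \EV_0 \big( G(N) \big).
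\]
This is the claim, as $\PV_{X_t}$ is the product of $\WV_{X_t}$ and the law of $N$.
\end{proof}

\begin{corollary}\label{cor:markov}
$X^\bullet$ is a Markov process with semigroup $T_t f(g) = \EV_g \big( \ee^{-p_1 \ell_t} f(X_t) \big)$, and $X^\bullet_t = W(t)$ for $t \leq H$.
\end{corollary}

\begin{proof}
As $\ell$ is continuous and $\ell_H = 0$, we have $\zeta > H$. So $X^\bullet$ agrees with $W$ up to~$H$, and it is normal and right continuous. Given $\omega$, the event $\{ t < \zeta \}$ has probability $\ee^{-p_1 \ell_t}$. For bounded $\sF_t$-measurable $\xi$, Lemmas~\ref{lem:shift} and~\ref{lem:markov} therefore yield
\begin{align*}
 \EV_g \big( \xi \, f(X^\bullet_{t+v}) \big)
 & = \EV_g \Big( \xi \, \ee^{-p_1 \ell_t} \, \big( \ee^{-p_1 \ell_v} f(X_v) \big) \circ \Theta_t \Big) \\
 & = \EV_g \big( \xi \, \ee^{-p_1 \ell_t} \, T_v f(X_t) \big)
 = \EV_g \big( \xi \, T_v f(X^\bullet_t) \big).
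\end{align*}
This is the Markov property, because the first and last integrands vanish off $\{ t < \zeta \}$, and on this event, $X^\bullet$ and $X$ have the same past up to time $t$.
\end{proof}

\subsection{Resolvent and Generator}

\begin{theorem}\label{theo:resolvent}
For $\alpha > 0$ and bounded measurable $f$, the resolvent of $X^\bullet$ is
\[
 U_\alpha f = V_\alpha f + \frac{M_\alpha f}{D_\alpha} \, \psi_\alpha .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:shift} holds for every path, so we may use it with $t = H$. By (W2), $\Theta_H \omega = (W(H + \cdot\,), L(H + \cdot\,), N)$ has the law $\PV_0$ and is independent of $H$. Splitting the time integral at $H$ gives $U_\alpha f = V_\alpha f + U_\alpha f(0) \, \psi_\alpha$.

It remains to compute $U_\alpha f(0)$, for which we may assume $f \geq 0$. Set $\beta := p_1 + \alpha p_3$. By (N1),
\begin{equation}\label{eq:D}
 \EV_0 \int_0^\infty \ee^{-\lambda P(s) - \beta s} \, ds = \frac{1}{D_\alpha}.
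\end{equation}
As $t = p_3 \ell_t + \theta_t$, with both clocks continuous and non-decreasing,
\[
 U_\alpha f(0) = \EV_0 \int_0^\infty \ee^{-\alpha \theta_t - \beta \ell_t} f(X_t) \, ( p_3 \, d\ell_t + d\theta_t ) =: I_1 + I_2 .
\]

By~\eqref{eq:inversion}, $d\ell$ is the image of Lebesgue measure under $\gamma$. Hence Lemma~\ref{lem:clocks}, \eqref{eq:inverse lt} and~\eqref{eq:D} give
\begin{equation}\label{eq:part1}
 I_1 = p_3 f(0) \, \EV_0 \int_0^\infty \ee^{-\alpha L^{-1}(P(s)) - \beta s} \, ds = \frac{p_3 f(0)}{D_\alpha}.
\end{equation}
If $p_2 = 0$ and $p_4 = 0$, then $\theta_t \leq L^{-1}(0) = 0$ a.s.\ by~\eqref{eq:sandwich}, so $I_2 = 0$ and we are done. Otherwise, $P$ is a.s.\ unbounded, and so is $\theta$, because $\theta_{\gamma(s)} = L^{-1}(P(s))$.

The inequalities $P(s-) \leq a \leq P(s)$ force $s = P^{-1}(a)$, unless $P$ takes the value $a$ on a whole interval. There are only countably many such levels, and they depend only on $N$, so $L$ a.s.\ spends zero time on them by~\eqref{eq:joint law}. Thus \eqref{eq:sandwich} implies $\ell_t = P^{-1}(L(\theta_t))$ for $d\theta$-almost all $t$. Put
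\begin{align*}
 Z(a) & := \big( e(P^{-1}(a)), \, P P^{-1}(a) - a \big), \\
 h(z) & := 2 \sum_{k \in \cE} q_k \int_0^\infty \ee^{-\lambda x} f \big( z \oplus (k,x) \big) \, dx .
\end{align*}
Substituting $r = \theta_t$, and then applying \eqref{eq:joint law} with $N$ held fixed, we get
\begin{align*}
 I_2 & = \EV_0 \int_0^\infty \ee^{-\alpha r - \beta P^{-1}(L(r))} f \big( Z(L(r)) \oplus W(r) \big) \, dr \\
 & = \EV_0 \int_0^\infty \ee^{-\lambda a - \beta P^{-1}(a)} \, h(Z(a)) \, da .
\end{align*}
We divide the $a$-axis into the gaps $[P(s-), P(s))$, $(s,g) \in N$, and the remaining set.

On the remaining set, $P P^{-1}(a) = a$, so $Z(a) \oplus w = w$ for all $w$. The map $P^{-1}$ sends Lebesgue measure to $dP$, and the gaps account exactly for the atoms of $dP$. So it sends Lebesgue measure on the remaining set to $p_2 \, ds$. By~\eqref{eq:D} and $p_2 \, q_e = p_2^e$, this set contributes
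\begin{equation}\label{eq:part2}
 \frac{2}{D_\alpha} \sum_{e \in \cE} p_2^e \int_0^\infty \ee^{-\lambda x} f(e,x) \, dx .
\end{equation}

In the gap of a point $(s, (e,l)) \in N$, write $a = P(s-) + b$ with $0 \leq b < l$. Then $P^{-1}(a) = s$ and $Z(a) = (e, l - b)$. So the integral over this gap is $\ee^{-\lambda P(s-) - \beta s}$ times
\begin{align*}
 2 \int_0^l \! \int_0^\infty \ee^{-\lambda (b + x)} f(e, l - b + x) \, dx \, db
 & = \int_0^\infty f(e,y) \int_{(l-y)^+}^l 2 \, \ee^{-\lambda (y - l + 2b)} \, db \, dy \\
 & = V_\alpha f(e,l).
\end{align*}
By (N1) and~\eqref{eq:D}, all gaps together contribute
\begin{equation}\label{eq:part3}
 \EV_0 \sum_{(s,g) \in N} \ee^{-\lambda P(s-) - \beta s} \, V_\alpha f(g) = \frac{1}{D_\alpha} \int V_\alpha f \, dp_4 .
\end{equation}
The sum of \eqref{eq:part1}, \eqref{eq:part2} and \eqref{eq:part3} is $M_\alpha f / D_\alpha$.
\end{proof}

The main theorem is now immediate.

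\begin{theorem}\label{theo:main}
For all admissible weights $p$, the process $X^\bullet$ is a Feller process and a Brownian motion on $\cG$. Its generator is $Au = \frac12 u''$ on the domain
\[
 \sD(A) = \big\{ u \in \cC_0^2(\cG) : \Lambda_p u = 0 \big\},
\]
with $\Lambda_p$ as in~\eqref{eq:Lambda}. Every Brownian motion on $\cG$ has the law of such a process, for exactly one set of normalized admissible weights.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:markov} and Theorem~\ref{theo:resolvent}, $X^\bullet$ is a Markov process which satisfies~\eqref{eq:passage}. By Lemma~\ref{lem:feller}, it is Feller, hence strongly Markovian, and $Au = \frac12 u''$. As it agrees with $W$ up to $H$, it is a Brownian motion on $\cG$. For $f \in \cC_0(\cG)$, equation~\eqref{eq:Lambda values} gives
\[
 \Lambda_p U_\alpha f = - M_\alpha f + \frac{M_\alpha f}{D_\alpha} \, D_\alpha = 0 .
\]
So $\sD(A) \subseteq \sD_p$, and Lemma~\ref{lem:feller} yields equality. The last assertion now follows from Theorem~\ref{theo:classification}.
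\end{proof}

\appendix

\section{Preliminaries on the Underlying Processes}\label{app}

\subsection{Walsh Processes}
The Walsh process $W$ with edge probabilities $(q_e)$ is obtained from a reflecting Brownian motion $\abs{W}$ by placing its excursions independently on edges drawn from $(q_e)$. Until its first zero, it stays on the starting edge. It is a continuous Feller process, see \cite{Walsh78} and \cite[Section~2]{BPY89}. Its local time $L$ is the local time of $\abs{W}$ at $0$, extended by $0$ to negative times. We use the following facts.

\begin{enumerate}[label=(W\arabic*)]
 \item $L$ is a continuous additive functional, and $(W,L)$ a.s.\ satisfies (a). It is normalized so that $\abs{W} - L$ is a standard Brownian motion started at $\abs{W(0)}$. This is L\'evy's description of reflecting Brownian motion \cite[Section~3.6]{KS91}.

 \item Let $(\sA_r)$ be the right continuous filtration generated by $(W,L)$ and by an independent $\sigma$-algebra given at time $0$. For every finite stopping time~$\kappa$, the conditional law of $(W(\kappa + \cdot\,), L(\kappa + \cdot\,) - L(\kappa))$ given $\sA_\kappa$ is $\WV_{W(\kappa)}$. This is the strong Markov property of a Feller process \cite[Sections~III.8, III.9]{RW00}.

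 \item Under $\WV_0$, the edge of $W(r)$, $r > 0$, has the law $(q_e)$ and is independent of $(\abs{W(r)}, L(r))$. This pair has the density $2 (x+a) (2 \pi r^3)^{-1/2} \, \ee^{-(x+a)^2/(2r)}$, $x, a > 0$ \cite[Proposition~2.8.1 and Theorem~3.6.17]{KS91}.
\end{enumerate}

The density in (W3) is twice the Brownian first passage density to the level $x + a$, so its Laplace transform in $r$ is $2 \, \ee^{-\lambda (x+a)}$. Hence, for measurable $F \geq 0$,
\begin{equation}\label{eq:joint law}
 \EV_0 \int_0^\infty \! \ee^{-\alpha r} F \big( W(r), L(r) \big) \, dr
 = 2 \sum_{e \in \cE} q_e \int_0^\infty \!\! \int_0^\infty \! \ee^{-\lambda (x + a)} F \big( (e,x), a \big) \, dx \, da .
\end{equation}
Choosing for $F$ the indicator function of the levels above $a$ gives
\begin{equation}\label{eq:inverse lt}
 \EV_0 \big( \ee^{-\alpha L^{-1}(a)} \big) = \ee^{-\lambda a}, \qquad a \geq 0.
\end{equation}

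\subsection{Poisson Point Processes}
Let $N$ be a Poisson point process with intensity $ds \, p_4(dg)$, and let $P$ be as in (b).

\begin{enumerate}[label=(N\arabic*)]
 \item For every non-negative, left continuous process $Y$ adapted to $N$ and every measurable $\varphi \geq 0$, the exponential and compensation formulas \cite[Section~O.5]{Bertoin96} read
 \begin{align*}
  \EV \big( \ee^{-\lambda P(s)} \big) & = \exp \Big( - s \lambda p_2 - s \int \big( 1 - \ee^{-\lambda \abs{g}} \big) \, p_4(dg) \Big), \\
  \EV \sum_{(s,g) \in N} Y_s \, \varphi(g) & = \EV \Big( \int_0^\infty Y_s \, ds \Big) \int \varphi \, dp_4 .
 \end{align*}

 \item Let $(\sB_s)$ be the right continuous filtration generated by $N$ and by an independent $\sigma$-algebra given at time $0$. For every finite stopping time $\kappa$, the set $\{ (s - \kappa, g) : (s,g) \in N, \ s > \kappa \}$ is a copy of $N$ independent of $\sB_\kappa$. This is the strong Markov property \cite[Theorem~I.32]{Protter05} of the $\R^{\cE}$-valued L\'evy process whose coordinate $e$ jumps by $x$ at each point $(s,(e,x))$ of~$N$.
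\end{enumerate}

\end{document}
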